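\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fr}{\mathfrak{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Wh}{\operatorname{Wh}}

\begin{document}
\title{Legendrian isotopy of unit conormal bundles\\ and Hopf invariant one}
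\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
To a closed connected submanifold $M\subset\R^{n-d}$ of codimension $d-1$, Okamoto associated two submanifolds $K_0,K_1\subset\R^n$ of codimension $d$. He proved that their unit conormal bundles are not Legendrian isotopic if $d\geq4$ and $M$ is not a $\Z/2$-homology sphere. We give a necessary and sufficient condition for Legendrian isotopy, valid for every $d\geq2$ and every $M$. The two Legendrians are never isotopic if $d\notin\{2,4,8\}$. For simply connected $M$, they are isotopic exactly when $d\in\{2,4,8\}$ and $M$ is a homotopy sphere of dimension at least $d-1$. We also obtain infinite families with the same classical invariants in every codimension $d\geq 2$, and show that the unit conormal bundle is a complete invariant of knotted tori $S^p\times S^q\subset\R^{p+2q+1}$ for $1\leq p\leq q-2$. The proofs use microlocal sheaves, the Kervaire quadratic form and surgery.
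\end{abstract}

\section{Introduction}

\noindent\textbf{Backgrounds.}
The unit covectors annihilating a closed submanifold $K\subset\R^n$ form a Legendrian submanifold $\Lambda_K$ of the unit cotangent bundle $U^*\R^n$. How much does its Legendrian isotopy class remember about $K$?

A knot in $\R^3$ is determined by $\Lambda_K$ up to mirror image, by Shende \cite{S} and Ekholm--Ng--Shende \cite{ENS}. Recent work in that dimension includes \cite{AO,OP}. In higher dimensions, $\Lambda_K$ determines the group ring of $\pi_1(\R^n\setminus K)$ \cite[Theorem 7]{S}, and Asplund \cite{Asp} distinguished certain spheres of codimension $2$ from the unknot.

Examples of high codimension were found by Okamoto \cite{Ok}. Let $\frac n2\geq d\geq2$, and let $M\subset\R^{n-d}$ be a closed connected submanifold of codimension $d-1$. Put $K_0=S^{d-1}\times M\subset\R^n$. Let $K_1$ be the connected sum of $K_0$ with a sphere which encloses one fiber $\{e_1\}\times M$ (see Subsection \ref{ss-constr}). The classical invariants do not distinguish $\Lambda_{K_0}$ from $\Lambda_{K_1}$. Nevertheless, by \cite[Theorem 1.1]{Ok} they are not Legendrian isotopic if
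\[ d\geq4\quad\text{and}\quad H_k(M;\Z/2)\neq0\ \text{ for some }0<k<\dim M. \]
The first hypothesis is needed to define the holomorphic curve invariant used there. The second excludes the model case $M=S^p$, in which $K_1$ is the Hudson torus.

\medskip\noindent\textbf{Main results.}
We replace these hypotheses by a necessary and sufficient condition. Let $h\colon\pi^s_{d-1}\to\Z/2$ be the Hopf invariant, which records whether $Sq^d$ is non-zero in the mapping cone. If $M$ is an integral homology $p$-sphere, the Hopf construction of a map $g\colon S^{d-1}\times M\to M$ is a map
\[ S^{p+d}\simeq S^{d-1}*M\longrightarrow\Sigma M\simeq S^{p+1}. \]
We denote its stable class, defined up to sign, by $[g]\in\pi^s_{d-1}$.

\begin{defi}\label{def-twist}
Let $M$ be an integral homology sphere. For $d\geq3$, we call $M$ \textit{$d$-twistable} if there is a map $g\colon S^{d-1}\times M\to M$ with $g(e_1,\cdot)=\id_M$ and $h([g])=1$. We call $M$ \textit{$2$-twistable} if some orientation preserving diffeomorphism of $S^1\times M\times\R$ acts non-trivially on the set of its spin structures.
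\end{defi}

If $M$ is $d$-twistable, then $d\in\{2,4,8\}$ by Adams' theorem \cite{Ad}. Also $\dim M\geq d-1$, because $Sq^d$ vanishes on classes of degree less than $d$.

\begin{thm}\label{thm-main}
For every $d\geq2$ and every $M$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda_{K_0}$ and $\Lambda_{K_1}$ are Legendrian isotopic in $U^*\R^n$.
\item[(ii)] The closed tubular neighborhoods of $K_0$ and $K_1$ are isotopic as submanifolds of $\R^n$.
\item[(iii)] $M$ is a $d$-twistable integral homology sphere.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-main}
If $d\notin\{2,4,8\}$ or $\dim M<d-1$, then $\Lambda_{K_0}$ and $\Lambda_{K_1}$ are not Legendrian isotopic, whatever $M$ is. If $d\in\{2,4,8\}$, $\dim M\geq d-1$ and $M$ is simply connected, then they are Legendrian isotopic if and only if $M$ is a homotopy sphere.
\end{cor}

The first non-isotopic pairs now occur in $U^*\R^5$, instead of $U^*\R^9$. For homology spheres with non-trivial fundamental group, both answers occur (Remark \ref{rem-ex}).

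Using $j$ spheres instead of one gives submanifolds $K_j$ for all $j\geq0$.

\begin{thm}\label{thm-inf}
Suppose that $M$ is orientable, and that either $d$ is odd or $M$ is not a rational homology sphere. Then the Legendrians $\Lambda_{K_j}$, $j\geq0$, are pairwise not Legendrian isotopic. They are all Legendrian regular homotopic and $C^\infty$ isotopic, and their Thurston--Bennequin numbers vanish when defined.
\end{thm}

\begin{cor}\label{cor-tori}
Let $1\leq p\leq q-2$, and let $K,K'\subset\R^{p+2q+1}$ be submanifolds diffeomorphic to $S^p\times S^q$. Then $K$ and $K'$ are $C^\infty$ isotopic if and only if $\Lambda_K$ and $\Lambda_{K'}$ are Legendrian isotopic.
\end{cor}

Here is the strategy. Identify $\Lambda_K$ with the boundary of a tubular neighborhood of $K$. A Legendrian isotopy then gives a diffeomorphism between two hypersurfaces. We show that this diffeomorphism preserves the cohomology of each side of the hypersurface, and part of its stable framing (Theorem \ref{thm-inv}). Cup products then settle the case where $M$ is not a homology sphere. For homology spheres, we evaluate a Kervaire form on the generator of $H^{d-1}$ of the complement and extract a map of Hopf invariant one. Conversely, surgery turns such a map into an isotopy. For $d=2$, spin structures take the place of the Kervaire form.

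\medskip\noindent\textbf{Relation to \cite{S}.}
The idea of transporting a constant sheaf by \cite{GKS} and reading peripheral data from $\mu hom$ is due to Shende. Lemma \ref{lem-sheaf} and Theorem \ref{thm-inv}(a) adapt his argument for knots in $\R^3$. The invariance of the abstract cohomology ring of the complement is also suggested by the statements on loop space chains in \cite{S,Asp}. For Theorem \ref{thm-main}, we need in addition the position of this ring inside $H^*(\Lambda_K)$ relative to the framing.

\medskip\noindent\textbf{Organization of paper.}
Section \ref{s-inv} treats arbitrary submanifolds of codimension at least $2$. Section \ref{s-top} describes the submanifolds $K_j$. Section \ref{s-obs} gives the obstructions, and Section \ref{s-iso} constructs the isotopies. The results above are deduced in Section \ref{s-proof}.

\medskip\noindent\textbf{Notations and conventions.}
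Manifolds are $C^\infty$. Coefficients are in $\Z$ unless indicated, and $R$ denotes $\Z$ or $\Z/\ell$ for a prime $\ell$. We write $\dot T^*V$ for the cotangent bundle of $V$ minus its zero section, and $\dot\pi\colon\dot T^*V\to V$ for the projection.

\section{Invariants of Legendrian isotopies}\label{s-inv}

\subsection{Setup and statement}

Let $n\geq4$, and let $K\subset\R^n$ be a closed connected submanifold of codimension at least $2$. Let $N$ be a closed tubular neighborhood of $K$, and put $C=S^n\setminus\Int N$. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq-MV}
H^k(\partial N;R)=H^k(N;R)\oplus H^k(C;R)\qquad(0<k<n-1).
\end{equation}
Both summands vanish for $k\geq n-1$. Thus $H^*(N;R)$ and $H^*(C;R)$ are subrings of $H^*(\partial N;R)$.

Let $\nu$ be the inward unit normal of $\partial N$. The Reeb flow for a small negative time carries $\Lambda_K$ to the inward conormal of a metric tube around $K$. Hence $\Lambda_K$ is Legendrian isotopic to
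\[ \Sigma_N=\{(z,\nu(z))\mid z\in\partial N\}\cong\partial N. \]
The hypersurface $\partial N$ has the stable framing $\fr_z\colon T_z\partial N\oplus\R\to\R^n$, $(a,s)\mapsto a+s\nu(z)$.

Let $K',N',C',\fr'$ be a second set of such data. Suppose that $\Lambda_K$ and $\Lambda_{K'}$ are Legendrian isotopic. Then there is a compactly supported contact isotopy $(\phi_t)_{t\in\R}$ of $U^*\R^n$ such that $\phi_t=\id$ for $t\leq0$, $\phi_t=\phi_1$ for $t\geq1$, and $\phi_1(\Sigma_N)=\Sigma_{N'}$. Let $\phi\colon\partial N\to\partial N'$ be the induced diffeomorphism, and define
\[ \delta\colon\partial N\to GL_n(\R),\qquad\delta(z)=\fr'_{\phi(z)}\circ(d\phi_z\oplus1)\circ\fr_z^{-1}. \]

\begin{thm}\label{thm-inv}
The following hold.
\begin{enumerate}
\item[(a)] $\phi^*H^*(N';R)=H^*(N;R)$ and $\phi^*H^*(C';R)=H^*(C;R)$.
\item[(b)] $\delta$ is null-homotopic as a map to $GL_n(\C)$.
\item[(c)] $\phi$ preserves the orientations and the spin structures given by $\fr$ and $\fr'$.
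\end{enumerate}
\end{thm}

\subsection{Transport of the constant sheaf}

For a closed conic set $L\subset\dot T^*V$, let $D_L(V)$ be the full subcategory of the bounded derived category of sheaves of $R$-modules whose objects satisfy $SS(F)\cap\dot T^*V\subset L$.

Put $I=(-1,2)$, $J_0=(-1,0)$ and $J_1=(1,2)$. Lift $(\phi_t)$ to a homogeneous Hamiltonian isotopy of $\dot T^*\R^n$, with Hamiltonian $H_t$. Let $L_t$ be the cone over $\phi_t(\Sigma_N)$. Then
\[ L=\{(\zeta,(t,-H_t(\zeta)))\mid t\in I,\ \zeta\in L_t\}\subset\dot T^*(\R^n\times I) \]
is a connected conic Lagrangian submanifold, and $L/\R_{>0}\cong\partial N\times I$. We use three known results.

\begin{enumerate}
\item[(S1)] \cite[Proposition 3.12]{GKS} For an open interval $J\subset I$ and $t\in J$, the restriction $D_L(\R^n\times J)\to D_{L_t}(\R^n)$ is an equivalence.
\item[(S2)] \cite[\S4.4 and \S7.5]{KS}, \cite[Part 10]{G2} Let $L'\subset\dot T^*V$ be a closed connected conic Lagrangian submanifold. If $F\in D_{L'}(V)$ is simple at one point of $L'$, then it is simple along $L'$. In that case the identity of $F$ gives an isomorphism $R_{L'}\cong\mu hom(F,F)|_{\dot T^*V}$.
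\item[(S3)] \cite[\S11]{G1}, \cite[Part 10]{G2} If a complex of sheaves of $\Z$-modules is simple along a conic Lagrangian submanifold $L'\subset\dot T^*V$, then the Maslov class and the relative second Stiefel--Whitney class of $L'$ vanish. In particular, $w_1(L')=w_2(L')=0$ if $V$ is parallelizable.
\end{enumerate}

Here \textit{simple} means that the microlocal stalk is $R$, up to shift. In the situation of (S2), the natural morphism $R\mathcal Hom(F,F)\to R\dot\pi_*\mu hom(F,F)$ gives a map
\[ m_F\colon\operatorname{Ext}^*(F,F)\to H^*(L';R), \]
which commutes with restriction to open subsets of $V$.

\begin{lem}\label{lem-sheaf}
There are $\F,\G\in D_L(\R^n\times I)$, simple along $L$, whose restrictions over $J_0$ are the pullbacks of $R_N$ and $R_{\R^n\setminus N}$, and whose restrictions over $J_1$ are the pullbacks of $R_{N'}$ and $R_{\R^n\setminus N'}$.
\end{lem}
\begin{proof}
By extension of scalars, it suffices to treat $R=\Z$. The sheaf $\Z_N$ belongs to $D_{L_0}(\R^n)$ and is simple. Let $\F$ be its extension given by (S1). By (S1) again, $\F$ is a pullback from $\R^n$ over each of $J_0$ and $J_1$. By (S2), it is simple along $L$.

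Consider the restriction $\F_1$ at $t=1$. Outside the product of a large ball with $I$, the complex $\F$ is locally constant, and so it vanishes there. Since $\R^n\setminus N'$ is connected, $\F_1$ vanishes on $\R^n\setminus N'$. In a chart where $N'=\{z_1\geq0\}$, the microsupport of $\F_1$ consists of non-negative multiples of $dz_1$. So $\F_1$ is pulled back from the $z_1$-axis \cite[Proposition 5.4.5]{KS}. Since $-dz_1$ is not in the microsupport, its stalk at $z_1=0$ maps isomorphically to its stalks at $z_1>0$. By simplicity, $\F_1\cong\mathcal L[s]$ for a rank one local system $\mathcal L$ on $N'$ and some $s\in\Z$.

The constant sheaf on $\R^n\times I$ also belongs to $D_L(\R^n\times I)$. Applying (S1) to morphisms from it to shifts of $\F$, we get $H^{*+s}(N';\mathcal L)\cong H^*(N)$. By universal coefficients, $H^{*+s}(N';\Z/2)\cong H^*(N;\Z/2)$, so $s=0$. Then $H^0(N';\mathcal L)\neq0$, and hence $\F_1\cong\Z_{N'}$.

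The restriction morphism $\Z_{\R^n}\to\Z_N$ generates its $\operatorname{Hom}$ group. It extends to a morphism $\Z_{\R^n\times I}\to\F$. At $t=1$ this is again a generator, so it is the restriction morphism up to sign. Take $\G$ to be its cone, shifted by $[-1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-inv}}

(a) Restriction to $J_0$ or $J_1$ is an isomorphism on the sources of $m_\F$ and $m_\G$, by (S1). It is also an isomorphism on their common target $H^*(L;R)$. The resulting identification of $H^*(\partial N';R)$ with $H^*(\partial N;R)$ is $\phi^*$. So $\phi^*$ matches the images of these maps at the two ends.

We compute the images over $J_0$, omitting the interval factor. Put $U=\R^n\setminus N$. Then
\[ R\mathcal Hom(R_N,R_N)=R_N,\qquad R\mathcal Hom(R_U,R_U)=R_{\overline U},\qquad R\dot\pi_*R_{L_0}=R_{\partial N}. \]
The morphisms from the first two sheaves to the third send $1$ to $1$, so they are the restriction morphisms. The images are therefore those of $H^*(N;R)$ and $H^*(\overline U;R)$. The latter agrees with $H^*(C;R)$ in degrees less than $n-1$, and $H^*(C;R)$ vanishes in the other degrees. The same computation applies over $J_1$.

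(b) The contact hyperplane at $(z,\xi)\in U^*\R^n$ is $\xi^\perp\oplus\xi^\perp=\xi^\perp\otimes\C$. For any Legendrian $\Sigma$, the formula $((a,b),s)\mapsto a+\sqrt{-1}\,b+s\xi$ therefore defines a trivialization of $(T\Sigma\oplus\R)\otimes\C$. It varies continuously along a Legendrian isotopy. For $\Sigma_N$ we have $b=d\nu(a)$, where $d\nu$ is symmetric. Thus $1+\sqrt{-1}\,t\,d\nu$ is invertible for $t\in[0,1]$, and the trivialization is homotopic to $\fr\otimes\C$. The same holds for $N'$, which proves (b).

(c) Let $\lambda$ be an embedded loop in $\partial N$. We must show that $\delta|_\lambda$ is homotopic to the constant loop at the identity. We may follow $(\phi_t)$ by the lift of a compactly supported isotopy of $\R^n$, since this does not change the homotopy class of $\delta$. As $n\geq4$, embedded loops in $\R^n$ are isotopic, and unit normal fields along a loop are homotopic. So we may assume that $\phi|_\lambda=\id$ and that the inward normals of $N$ and $N'$ agree along $\lambda$. Near $\lambda$, one boundary is then a graph over the other. After a further isotopy, $N\cap\Omega=N'\cap\Omega$ for an open neighborhood $\Omega$ of $\lambda$.

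Consider the parallelizable manifold
\[ V=(\R^n\times I)\cup(\Omega\times(1,4))\subset\R^n\times\R/4\Z. \]
By Lemma \ref{lem-sheaf}, $\F$ and $\Z_{(N\cap\Omega)\times(1,4)}$ are isomorphic on the intersection of these two open sets. They glue to a complex on $V$ which is simple along a conic Lagrangian $L'$. The loop $\lambda$ sweeps out a torus in $L'$. On this torus, $TL'$ is stably isomorphic to the bundle obtained from the trivial bundle on $\lambda\times[0,1]$ by gluing the two ends with $\delta|_\lambda$. By (S3), this bundle has $w_1=w_2=0$. Hence $\delta|_\lambda$ is a null-homotopic loop in $GL^+_n(\R)$. \qed

\section{Topology of the submanifolds $K_j$}\label{s-top}

From now on,
\[ q=d-1\geq1,\qquad p=\dim M\geq1,\qquad n=p+2q+1. \]

\subsection{Construction}\label{ss-constr}

We recall the construction in \cite[Section 5.2]{Ok}. Polar coordinates give
\[ (\R^{q+1}\setminus\{0\})\times\R^{p+q}=S^q\times\R^{p+q+1}_+,\qquad\R_+^{p+q+1}=(0,\infty)\times\R^{p+q}. \]
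Identify $M$ with $\{1\}\times M\subset\R_+^{p+q+1}$, so that $K_0=S^q\times M$. Let $B\subset\R^{p+q+1}_+$ be a solid ellipsoid containing $M$ in its interior. The submanifold $K_1$ is the connected sum of $K_0$ and $\{e_1\}\times\partial B$ by a thin tube. The tube follows a segment in $\{e_1\}\times B$ from a highest point of $M$ up to $\partial B$. The sphere used in \cite{Ok} is isotopic to $\{e_1\}\times\partial B$ by an isotopy fixing $K_0$ and the segment. Our arguments apply to any choice of the tube.

This modification of $K_0$ takes place near $\{e_1\}\times B$. We define $K_j$ by performing $j$ disjoint copies of it, related by rotations of $S^q$. Fix a slightly larger ellipsoid $\hat B\subset\R^{p+q+1}_+$, so that $K_j\subset S^q\times\Int\hat B$.

\subsection{A common model}\label{ss-model}

Put $S^{p+q+1}=\R^{p+q+1}\cup\{\infty\}$ and
\[ D=S^{p+q+1}\setminus\Int\hat B,\qquad Y=S^q\times S^{p+q+1},\qquad\Gamma_0=S^q\times\{\infty\}. \]
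Thus $S^q\times\hat B$ is a subset of both $Y$ and $\R^n$. We give $Y$ the product of the bounding stable framings of the two spheres. Over $S^q\times\hat B$, this is homotopic to the framing of $\R^n$, up to a constant matrix.

Let $P$ be a thin closed tubular neighborhood of $M$ in $S^{p+q+1}$, and put
\[ E=S^{p+q+1}\setminus\Int P,\qquad N=S^q\times P,\qquad X=S^q\times E,\qquad\Lambda=\partial N=\partial X. \]
Let $\mu$ be the homology class of a fiber of the $S^q$-bundle $\partial P\to M$.

\begin{lem}\label{lem-theta}
There is a diffeomorphism $\theta_j$ of $Y$, isotopic to the identity, with $\theta_j(K_0)=K_j$. If $M$ is $R$-orientable, then for a suitable orientation of $\mu$,
\[ [\theta_j^{-1}(\Gamma_0)]=[\Gamma_0]+j\mu\quad\text{in }H_q(X;R). \]
\end{lem}
\begin{proof}
In $Y$, the sphere $\{e_1\}\times\partial B$ bounds the disk $\{e_1\}\times(S^{p+q+1}\setminus\Int B)$. The union of this disk with the solid tube is an embedded $(p+q+1)$-disk. It meets $K_0$ in a disk in its boundary, and it meets $\Gamma_0$ transversely in one point. Pushing $K_0$ across it gives $K_1$. Let $(\theta^t)$ be an ambient isotopy pushing $K_0$ across the $j$ rotated copies of this disk, and put $\theta_j=\theta^1$. The homotopy $(\theta^t)^{-1}|_{\Gamma_0}$ crosses $K_0$ transversely in $j$ points. By rotational symmetry, their signs agree.
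\end{proof}

We take $\theta_0=\id$. For thin $P$, the set $N_j=\theta_j(N)$ lies in $S^q\times\Int\hat B$. It is therefore a tubular neighborhood of $K_j$ in $\R^n$. We identify $\partial N_j$ with $\Lambda$ by $\theta_j$. Since $\theta_j$ is isotopic to the identity, the stable framing of $\partial N_j$ becomes the framing $\fr$ of $\Lambda$ induced by $Y$, up to homotopy. The subring $H^*(N_j;R)$ becomes $\A=H^*(N;R)$. Neither depends on $j$. We write $\B_j\subset H^*(\Lambda;R)$ for the subring corresponding to $H^*(S^n\setminus\Int N_j;R)$.

Since $M$ lies in an equator of $S^{p+q+1}$, we have
\begin{equation}\label{eq-susp}
E\simeq\Sigma(S^{p+q}\setminus M).
\end{equation}
Suppose that $M$ is an integral homology sphere. Then $S^{p+q}\setminus M$ has the homology of $S^{q-1}$, so there is a homotopy equivalence $r\colon E\to S^q$ of degree one on $\mu$. (For $q=1$, we are suspending a union of two acyclic components.) Together with the bundle projection, $r$ gives a fiber homotopy equivalence $\partial P\to M\times S^q$.

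\subsection{Cohomology of the complement}

Suppose that $M$ is $R$-orientable. Let $x\in H^q(S^q;R)$ be the generator. Let $u\in H^q(E;R)\cong R$ be the class with $u(\mu)=1$. By \eqref{eq-susp}, $u^2=0$. By the Leray--Hirsch theorem, $H^*(\Lambda;R)$ is a free $H^*(M;R)$-module on $1,x,u,xu$.

\begin{lem}\label{lem-B}
We have $\B_j^q=R\cdot(u-jx)$, and for $0<k<p$,
\[ \B_j^{q+k}=uH^k(M;R)\oplus xuH^{k-q}(M;R). \]
\end{lem}
\begin{proof}
Pushing $M$ into an open hemisphere gives a section $s\colon M\to\partial P$ which is null-homotopic in $E$. So $\tilde H^*(E;R)$ restricts into $\operatorname{Ker}s^*=uH^*(M;R)$. The Mayer--Vietoris sequence for $P\cup E$ then shows that $H^{q+k}(E;R)=uH^k(M;R)$ for $0\leq k<p$.

Thus all the listed classes extend over $X$. They vanish on $\theta_j^{-1}(S^q\times D)\simeq S^q$, by Lemma \ref{lem-theta} in degree $q$ and trivially in higher degrees. So they come from
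\[ H^*(Y\setminus\Int N_j,\,S^q\times D;R)\cong H^*(S^n\setminus\Int N_j,\,S^n\setminus(S^q\times\Int\hat B);R), \]
and hence lie in $\B_j$. In each of the stated degrees, they form a complement to $\A$. Equality follows from \eqref{eq-MV}.
\end{proof}

\section{Obstructions to Legendrian isotopy}\label{s-obs}

Suppose that $\Lambda_{K_i}$ and $\Lambda_{K_j}$ are Legendrian isotopic. Theorem \ref{thm-inv} gives a diffeomorphism $\phi$ of $\Lambda$ with
\[ \phi^*\A=\A,\qquad\phi^*\B_j=\B_i. \]
The difference $\delta\colon\Lambda\to O$ of the stable framings $\phi^*\fr$ and $\fr$ satisfies (b) and (c) of that theorem.

\subsection{Cup products}

Lemma \ref{lem-B} gives, for $0<k<p$,
\begin{equation}\label{eq-cup}
\B_j^q\cdot\B_j^{q+k}=j\cdot xuH^k(M;R),\qquad(u-jx)^2=-j(1+(-1)^q)\,xu.
\end{equation}

\begin{prop}\label{prop-cup}
If $(i,j)=(0,1)$, then $M$ is an integral homology sphere. Under the hypotheses of Theorem \ref{thm-inf}, $i=j$.
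\end{prop}
\begin{proof}
Suppose that $M$ is not an integral homology sphere. Then there are $R=\Z/\ell$ and $0<k<p$ such that $M$ is $R$-orientable and $H^k(M;R)\neq0$. (If $M$ is non-orientable, take $\ell=2$ and $k=1$.) The first product in \eqref{eq-cup} is zero for $\B_0$ and non-zero for $\B_1$. So $(i,j)\neq(0,1)$.

For the second assertion, take $R=\Z$. The subgroups $xuH^k(M)$, $k\geq0$, are direct summands of $H^*(\Lambda)$. If $q$ is even, the square of a generator of $\B^q_j$ has divisibility $2j$ in $H^*(\Lambda)$ modulo torsion. If $H^k(M;\mathbb Q)\neq0$ with $0<k<p$, the subgroup $\B^q_j\cdot\B_j^{q+k}$ has divisibility $j$ there. Here zero has divisibility $0$. Since $\phi^*$ preserves divisibility, $i=j$.
\end{proof}

In the rest of this section, $(i,j)=(0,1)$. Thus $M$ is an integral homology sphere, and
\begin{equation}\label{eq-u}
\phi^*(u-x)=\pm u.
\end{equation}

\subsection{The Kervaire form: the case $d\geq3$}

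Define maps $\bx,\bu\colon\Lambda\to S^q$ and $\by\colon\Lambda\to S^p$ as follows. The map $\bx$ is the first projection, $\bu$ is given by $r$, and $\by$ is the projection to $M$ followed by a map of degree one. They represent $x$, $u$ and a class $y\in H^p(\Lambda)$. By Subsection \ref{ss-model}, we may identify $\Lambda$ with $S^q\times M\times S^q$ up to homotopy, and $(\bx,\by,\bu)$ is a homology equivalence. The stable cohomotopy ring $\pi^*(\Lambda)$ is therefore a free $\pi^s_*$-module on the square-free monomials in $\bx,\by,\bu$, with $\bx^2=\by^2=\bu^2=0$.

The framed fundamental class gives a $\pi^s_*$-linear map $\int_\fr\colon\pi^k(\Lambda)\to\pi^s_{n-1-k}$. It sends a map to a sphere to the framed bordism class of a regular fiber. The framing $\fr$ extends over each of $N$, $X$ and $D^{q+1}\times\partial P$. The classes $\bx\by$, $\bx\bu$ and $\by\bu$ extend over these three manifolds, respectively. Hence
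\begin{equation}\label{eq-int}
\int_\fr\bx\by=0,\qquad\int_\fr\bx\bu=0,\qquad\int_\fr\by\bu=0,\qquad\int_\fr\bx\by\bu=\pm1.
\end{equation}

We recall the Kervaire form \cite{Br,Bn}. The reduced framed bordism group $\tilde\Omega^{\mathrm{fr}}_{2q}(K(\Z/2,q))$ is $\Z/2$, and it is detected by the functional $Sq^{q+1}$. In particular, the map to it from $\tilde\Omega^{\mathrm{fr}}_{2q}(S^q)=\pi^s_q$ is $h$. For a closed framed $2q$-manifold $V$ and $z\in H^q(V;\Z/2)$, let $Q(z)$ be the reduced bordism class of $(V,z)$. Then
\[ Q(z+z')=Q(z)+Q(z')+\langle zz',[V]\rangle. \]
We also use that $h$ vanishes on a product of two elements of positive degree, since such a product has Adams filtration at least $2$.

\begin{lem}\label{lem-hopf}
We have $q\in\{3,7\}$. Moreover, let $g_0\colon S^q\times M\to M$ be the $M$-component of $\phi$ restricted to $S^q\times M\times\{\mathrm{pt}\}$. Then $h([g_0])=1$.
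\end{lem}
\begin{proof}
Let $V$ be a regular fiber of $\by$, framed by $\fr$. On $V$, \eqref{eq-int} gives $Q(x)=Q(u)=0$ and $Q(u+x)=1$. Pull this back by $\phi$ and use \eqref{eq-u}. We obtain
\begin{equation}\label{eq-h1}
h\Bigl(\int_{\phi^*\fr}\bu\cdot\phi^*\by\Bigr)=1.
\end{equation}
Since $q\geq2$, Adams' theorem gives $q\in\{3,7\}$.

Changing the framing by $\delta$ multiplies the integrand by a unit $\varepsilon\in\pi^0(\Lambda)$. This unit is the image of $\delta^{\pm1}$ under the $J$-homomorphism. Modulo $\bu$, write
\[ \varepsilon\equiv1+\varepsilon_1\bx+\varepsilon_2\by+\varepsilon_3\bx\by,\qquad\phi^*\by\equiv\beta_1\bx+\beta_2\by+\beta_3\bx\by. \]
Here $\varepsilon_2\in\pi^s_p$, $\beta_1\in\pi^s_{q-p}$, $\beta_2\in\Z$ and $\beta_3\in\pi^s_q$. The Hopf construction is the component of a map on the stable summand $S^q\wedge M$ of $S^q\times M$, so $\beta_3=\pm[g_0]$.

For $q=3,7$, the map $\pi_q(O)\to\pi_q(U)$ is injective. By Theorem \ref{thm-inv}(b), $\delta$ is null-homotopic on the first factor $S^q$. So $\varepsilon_1=0$. If $p=q$, the same argument gives $\varepsilon_2=0$, because $M\to S^p$ induces isomorphisms in real and complex $K$-theory. By \eqref{eq-int}, the integral in \eqref{eq-h1} equals
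\[ \pm\beta_3\pm\beta_1\varepsilon_2. \]
If $p>q$, then $\beta_1=0$. If $p=q$, then $\varepsilon_2=0$. If $p<q$, both factors have positive degree. In all cases $h(\beta_1\varepsilon_2)=0$, and so $h(\beta_3)=1$.
\end{proof}

We have not shown that $g_0(e_1,\cdot)$ is a homotopy equivalence, so one more step is needed.

\begin{prop}\label{prop-nec}
If $d\geq3$, then $M$ is $d$-twistable.
\end{prop}
\begin{proof}
By Lemma \ref{lem-hopf}, $Sq^{q+1}$ is non-zero on a class of degree $p+1$. Hence $p\geq q$.

Suppose that $p=q$. By obstruction theory, the map $S^q\times M\xrightarrow{g_0}M\to S^q$ factors up to homotopy through $S^q\times S^q$. Its Hopf construction therefore has Hopf invariant $\pm\beta_1\beta_2$. So the degree $\beta_1$ of $g_0(\cdot,m)\colon S^q\to M$ is odd. This map lifts to the universal cover, so $\pi_1(M)$ is finite of odd order. It is also perfect, so it is trivial by the Feit--Thompson theorem \cite{FT}. Thus $M\simeq S^q$. The multiplication of unit quaternions or octonions shows that $M$ is $d$-twistable.

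Suppose that $p>q$. Write $\Lambda\simeq T\times M$ with $T=S^q\times S^q$, and $\phi=(\phi_T,\phi_M)$. Since $H^q(\Lambda)=H^q(T)$, each map $\phi_T(\cdot,m)\colon T\to T$ is a homotopy equivalence. Hence $\kappa=(\phi_T,\pr_M)$ is a homotopy equivalence. The $T$-component of $\phi\circ\kappa^{-1}$ is homotopic to $\pr_T$, so
\[ \phi\simeq(\pr_T,G)\circ\kappa \]
for some $G\colon T\times M\to M$. As $(\pr_T,G)$ is a homotopy equivalence over $T$, each $G(t,\cdot)$ is a homotopy equivalence of $M$. Write
\[ G^*\by=\gamma_0\by+\gamma_1\bx\by+\gamma_2\bu\by+\gamma_3\bx\bu\by+\gamma_4\bx\bu,\qquad\gamma_1,\gamma_2\in\pi^s_q,\quad\gamma_4\in\pi^s_{2q-p}. \]
The other monomials do not occur, since $p>q$. We have $\kappa^*\by=\by$. Modulo $\bu$ and $\bx\by$,
\[ \kappa^*\bx\equiv a_1\bx+b_1\by,\qquad\kappa^*\bu\equiv a_2\bx+b_2\by,\qquad a_1,a_2\in\Z,\quad b_1,b_2\in\pi^s_{p-q}. \]
Comparing the coefficients of $\bx\by$ in $\phi^*\by=\kappa^*G^*\by$ gives
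\[ \beta_3=a_1\gamma_1+a_2\gamma_2+\gamma_4(\pm a_1b_2\pm a_2b_1). \]
We claim that $h$ vanishes on the last term. If $p<2q$, it is a product of elements of positive degree. If $p>2q$, then $\gamma_4=0$. If $p=2q$, then $\phi^*y=\gamma_0y\pm\gamma_4xu$ lies in $\A^{2q}=\Z y$, so again $\gamma_4=0$.

Therefore $h(\gamma_1)=1$ or $h(\gamma_2)=1$. Restrict $G$ to the corresponding factor $S^q$ of $T$, and compose with a homotopy inverse of $G(t,\cdot)$. After a homotopy, we obtain a map as in Definition \ref{def-twist}.
\end{proof}

\subsection{Spin structures: the case $d=2$}

For $q=1$, the hypersurface $M\subset\R^{p+1}$ is two-sided. So $N=S^1\times M\times D^2$, where we orient $\partial D^2\subset\C$ by $\mu$. Define the twist
\begin{equation}\label{eq-tau}
\tau\colon N\to N,\qquad\tau(z,m,v)=(z,m,zv).
\end{equation}
Its differential along $S^1\times\{(m,0)\}$ is a non-trivial loop in $SO(n)$. Hence $\tau$ adds $x$ to every spin structure of $N$.

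\begin{prop}\label{prop-nec2}
If $d=2$, then $M$ is $2$-twistable.
\end{prop}
\begin{proof}
A Dehn twist shows that $S^1$ is $2$-twistable, so assume $p\geq2$. Then $x$ and $u$ are the classes of the two circle factors of $\Lambda=S^1\times M\times S^1$, and $\tau^*(u-x)=u$. By \eqref{eq-u}, $\psi=\tau^{-1}\circ\phi$ satisfies $\psi^*u=\pm u$. So it lifts to an orientation preserving diffeomorphism of $S^1\times M\times\R$. By Theorem \ref{thm-inv}, $\phi$ preserves the spin structure $\mathfrak s$ given by $\fr$, and $\phi^*x=\pm x$. Thus $\psi^*\mathfrak s=\mathfrak s+x$. The class $x$ remains non-zero modulo $2$ on the covering space.
\end{proof}

\section{Construction of isotopies}\label{s-iso}

In this section, $M$ is a $d$-twistable integral homology sphere. We show that $N_0$ and $N_1$ are isotopic. Every orientation preserving diffeomorphism of $\R^n$ is isotopic to the identity. It therefore suffices to find one which maps $N_0$ onto $N_1$.

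\subsection{A criterion}

\begin{lem}\label{lem-crit}
Let $\Psi$ be a diffeomorphism of $Y$ with $\Psi(N)=N$. Suppose that $\Psi$ preserves the stable framing along $\Gamma_0$ up to homotopy, and that $\Psi_*[\Gamma_0]=[\Gamma_0]+\mu$ in $H_q(X)$. Then a compactly supported diffeomorphism of $\R^n$ maps $N_0$ onto $N_1$.

If $\Psi$ is only a homeomorphism which is a diffeomorphism near $N\cup(S^q\times D)$, the same holds with a homeomorphism of $\R^n$ which is a diffeomorphism near $N_0$.
\end{lem}
\begin{proof}
Compare the two embeddings $\Psi$ and $\theta_1^{-1}$ of a neighborhood of $S^q\times D$ into $\Int X$. Their restrictions to $\Gamma_0$ are homologous by Lemma \ref{lem-theta}. Since $X\simeq S^q\times S^q$ and $n\geq2q+2$, they are isotopic. Once the cores agree, the embeddings differ up to isotopy by a map $S^q\to O(p+q+1)$. This map is stably trivial, because both embeddings preserve the stable framing. It is then trivial, because $p+q+1\geq q+2$.

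So, after composing $\Psi$ with a diffeomorphism supported in $\Int X$, the map $\theta_1\circ\Psi$ is the identity near $S^q\times D$. Restrict it to $S^q\times\hat B$, and extend it to $\R^n$ by the identity.
\end{proof}

\subsection{The case $d=4,8$}

\begin{prop}\label{prop-suf}
If $d\in\{4,8\}$, then $N_0$ and $N_1$ are isotopic.
\end{prop}
\begin{proof}
\textit{Step 1: a homotopy equivalence.}
The equivalences $\partial P\to M\times S^q$ and $r\colon E\to S^q$ extend to a homotopy equivalence of triads
\begin{equation}\label{eq-join}
(S^{p+q+1};P,E)\simeq(M*S^q;\ M\times D^{q+1},\ \operatorname{Cone}(M)\times S^q).
\end{equation}
Take $g$ as in Definition \ref{def-twist}, and put $g_z=g(z,\cdot)$. For a based map $b\colon S^q\to SO(q+1)$, consider the family $(g_z*b_z)_{z\in S^q}$ of self-equivalences of the right-hand triad. Since $p+q+1\geq q+2$, the Hopf construction identifies $\pi_q(\operatorname{Map}(M*S^q,M*S^q),\id)$ with $\pi^s_q$. As $g_z*b_z=(g_z*\id)\circ(\id*b_z)$, the family has class $\pm[g]\pm J(b)$.

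For $q=3,7$, the homomorphism $J\colon\pi_q(SO(q+1))\to\pi^s_q$ is onto. So we can choose $b$ such that this class vanishes. The degree of $z\mapsto b_z(e_1)$ is, up to sign, the Hopf invariant of $J(b)\in\pi_{2q+1}(S^{q+1})$. It is odd because $h([g])=1$. The clutching map of $TS^{q+1}$ is stably trivial, and adding it to $b$ changes this degree by $\pm2$. We may therefore assume that the degree is $1$.

Via \eqref{eq-join}, the family defines a self-equivalence $F$ of the triad $(Y;N,X)$ which covers the identity of $S^q$. As a map of $Y$, it is homotopic to the identity. On $X\simeq S^q\times S^q$ it is $(z,v)\mapsto(z,b_zv)$, so $F_*[\Gamma_0]=[\Gamma_0]+\mu$. Over each hemisphere of $S^q$, and over the equator, the restrictions of $F$ to $N$ and to $\Lambda$ are homotopic to the identity. By the sum formula for Whitehead torsion, $F$ is a simple homotopy equivalence of triads.

\textit{Step 2: a diffeomorphism.}
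We use the splitting argument of Browder and Wall \cite[Chapters 11 and 12]{W}. A homotopy from $F$ to the identity, together with the stable framing of its source, gives a degree one normal map $Y\times[0,1]\to Y\times[0,1]$. Make it transverse to $\Lambda\times[0,1]$, keeping the ends fixed.

We have $\pi_1(\Lambda)\cong\pi_1(N)$ and $n\geq6$. By the $\pi$-$\pi$ theorem \cite[Theorem 3.3]{W}, a normal cobordism relative to the ends makes the map a simple homotopy equivalence over the pair $(N\times[0,1],\Lambda\times[0,1])$. The remaining normal map has simply connected target $X\times[0,1]$, and it is a homotopy equivalence on the boundary. By additivity, its surgery obstruction equals that of the whole map, which is zero. So surgery in the interior makes it a homotopy equivalence.

We have obtained a stably framed cobordism from $Y$ to $Y$, split into $s$-cobordisms over $\Lambda$, $N$ and $X$. Trivialize the first, and extend the trivialization over the other two. This gives a diffeomorphism $\Psi$ of $(Y;N,X)$ which is homotopic to $F$ as a map of triads and preserves the stable framing. Lemma \ref{lem-crit} applies.
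\end{proof}

\subsection{The case $d=2$}

\begin{lem}\label{lem-disk}
Let $d=2$ and $p\geq3$. There is an orientation preserving diffeomorphism $\psi_1$ of $N=K_0\times D^2$ which exchanges the two spin structures and satisfies $\psi_1^*u=\pm u$ on $\Lambda$.
\end{lem}
\begin{proof}
Let $\psi$ be a diffeomorphism of $K_0\times\R$ as in Definition \ref{def-twist}. Put $Z'=\psi(K_0\times[-1,1])$, and choose $Z=K_0\times[-c,c]$ containing $Z'$ in its interior. Then $Z\setminus\Int Z'=V_-\sqcup V_+$. Attaching an open collar to either end of $V_\pm$ gives a half-open product, so $V_\pm$ is an $h$-cobordism. Consider, with corners rounded,
\[ W=(Z\times[-2,2])\setminus\Int(Z'\times[-1,1]). \]
Cut $W$ along $(V_-\sqcup V_+)\times\{0\}$ into an upper and a lower half. These deformation retract onto $Z\times\{2\}$ and $Z\times\{-2\}$. The inclusion of either boundary component of $W$ is a homotopy equivalence on each half and on their intersection. Hence $W$ is an $h$-cobordism.

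The class dual to $V_+\times\{0\}$ restricts to $\pm u$ on both boundary components, and it vanishes on each half. So the fundamental groups of all the pieces map into the first factor of $\pi_1(W)=\pi_1(K_0)\times\Z$. By the sum formula, the torsion of $W$ lies in the summand $\Wh(\pi_1K_0)$ of $\Wh(\pi_1K_0\times\Z)$. Its projection to this summand is the torsion of the inclusion $Z'\times[-1,1]\to Z\times[-2,2]$. This is the torsion of a self-equivalence of $K_0=S^1\times M$.

Every such self-equivalence is simple. Indeed, $H^1(K_0)=\Z$, so up to a reflection and a homotopy it covers the identity of $S^1$. Cut $S^1$ into two arcs. In the sum formula, the contributions of the two arcs cancel those of the two endpoints.

Thus $W$ is an $s$-cobordism of dimension $n\geq6$, and hence a product. Follow $\psi\times\id\colon K_0\times[-1,1]^2\to Z'\times[-1,1]$ by stretching across $W$. This gives $\psi_1$.
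\end{proof}

\begin{prop}\label{prop-suf2}
If $d=2$, then $N_0$ and $N_1$ are isotopic.
\end{prop}
\begin{proof}
Suppose first that $p\leq2$. By the Schoenflies theorem, we may identify $(S^{p+2},M)$ with the pair of unit spheres in $\R^{p+1}\times\C$ and $\R^{p+1}\times\{0\}$. For $z\in S^1$, let $a_z$ be the rotation by $z$ in the first two coordinates of $\R^{p+1}$. The diffeomorphism $(z,w,v)\mapsto(z,a_z^{-1}w,zv)$ of $Y$ is given by a contractible loop in $SO(p+3)$, so it is isotopic to the identity. Either it or its inverse satisfies the hypotheses of Lemma \ref{lem-crit}.

Now let $p\geq3$, and take $\psi_1$ from Lemma \ref{lem-disk}. The map $(z,m,v)\mapsto(\bar z,m,\bar v)$ preserves the orientation and both spin structures of $N$. Composing with it if necessary, we may assume $\psi_1^*x=x$. Then $\chi=\tau\circ\psi_1$, with $\tau$ as in \eqref{eq-tau}, preserves both spin structures. On $H_1(\Lambda)$, it maps the class $[S^1]$ of the first factor to $[S^1]+\mu$.

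We have $X\simeq S^1\times S^1$ and $H_1(\Lambda)\cong\pi_1(X)$. So $\chi|_\Lambda$ extends to a homotopy equivalence of $X$. This extension is homotopic relative to $\Lambda$ to a homeomorphism. Indeed, $\Wh(\Z^2)=0$ and the $L$-theory assembly map for $\Z^2$ is an isomorphism, so the topological structure set of $X$ relative to its boundary is trivial \cite{Sha}, \cite[\S18]{Ra}. Using a collar, we obtain a homeomorphism $\Psi$ of $Y$ which extends $\chi$ and is a diffeomorphism near $N$.

We now use smoothing theory \cite[Essays I and IV]{KiS}. Since $Top/O$ is simply connected, an isotopy supported in $\Int X$ makes $\Psi$ a diffeomorphism near $S^1\times D$. Spin structures are topological invariants, and $H^1(Y;\Z/2)\to H^1(N;\Z/2)$ is injective. Hence $\Psi$ preserves the spin structure of $Y$, and so it preserves the stable framing along the circle $\Gamma_0$. Lemma \ref{lem-crit} gives a compactly supported homeomorphism $f$ of $\R^n$ with $f(N_0)=N_1$, which is a diffeomorphism near $N_0$.

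It remains to replace $f$ by a diffeomorphism. Let $\mathcal S$ be the smooth structure on $\R^n$ pulled back by $f$. Since $\R^n$ is contractible, there is a smooth structure on $\R^n\times[0,1]$ which is a concordance from the standard structure to $\mathcal S$. By the product structure theorem, applied relative to the ends, we may assume that $\partial N_0\times[0,1]$ is a smooth submanifold. Note that $\dim\partial N_0\geq5$. Apply the theorem that concordance implies isotopy, first to $\partial N_0\times[0,1]$ and then, relative to it, to its two sides. We obtain an orientation preserving diffeomorphism $\R^n\to(\R^n,\mathcal S)$ which preserves $N_0$. Its composite with $f$ is the required diffeomorphism.
\end{proof}

\section{Proof of main results}\label{s-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Propositions \ref{prop-cup}, \ref{prop-nec} and \ref{prop-nec2} show that (i) implies (iii). If (iii) holds, then $d\in\{2,4,8\}$, and Propositions \ref{prop-suf} and \ref{prop-suf2} give (ii). An isotopy from $N_0$ to $N_1$ induces a Legendrian isotopy from $\Sigma_{N_0}$ to $\Sigma_{N_1}$, so (ii) implies (i).
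\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
By Theorem \ref{thm-main} and the restrictions noted after Definition \ref{def-twist}, it remains to show that a homotopy $p$-sphere $M\subset\R^{p+d-1}$ is $d$-twistable when $d\in\{2,4,8\}$ and $p\geq d-1$.

For $d=4,8$, the condition is homotopy invariant. On $S^p\subset\R^d\times\R^{p+1-d}$, let $g$ be multiplication by unit quaternions or octonions on the first factor. Then $[g]$ is the stable Hopf map.

For $d=2$, we have $S^1\times M\cong S^1\times S^p$. This is clear for $p\leq3$, where $M\cong S^p$. For $p\geq4$, the hypersurface $M$ bounds a contractible domain. So it is $h$-cobordant to $S^p$, and the $s$-cobordism theorem applies after taking the product with $S^1$. The diffeomorphism $(z,w)\mapsto(z,a_zw)$ of $S^1\times S^p$ acts non-trivially on spin structures.
\end{proof}

\begin{rem}\label{rem-ex}
Let $d\in\{4,8\}$. An aspherical homology sphere is not $d$-twistable, since every $g$ with $g(e_1,\cdot)=\id$ is homotopic to the projection. On the other hand, let $Z\subset\R^k$ be a compact acyclic domain with $\pi_1(Z)\neq1$. Then $M=\partial(Z\times D^d)$ is a homology sphere with the same fundamental group, and it embeds in codimension $d-1$. Multiplication on the factor $D^d$ defines a map $g$. A degree one map $M\to\partial(D^k\times D^d)$ intertwines $g$ with the linear example above, so $h([g])=1$. Thus condition (iii) cannot be replaced by the requirement that $M$ be a homotopy sphere, or merely a homology sphere, of dimension at least $d-1$.
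\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-inf}]
The first assertion is Proposition \ref{prop-cup}. The regular homotopy from $K_1$ to $K_0$ in \cite[Section 5.2]{Ok} moves only a disk of the domain. Applying it to each of the $j$ spheres gives a regular homotopy from $K_j$ to $K_0$, and hence a Legendrian regular homotopy. Homotopic embeddings of a closed connected $m$-manifold, $m\geq3$, in a simply connected $(2m+1)$-manifold are isotopic \cite{H}. This gives the $C^\infty$ isotopy. Finally, the Thurston--Bennequin number is defined when $\Lambda_{K_j}$ is null-homologous, that is, when the Euler characteristic of $K_j$ vanishes. It is then zero by \cite[Proposition 5.1]{Ok}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-tori}]
Let $M=S^p$ be a round sphere. For $1\leq p\leq q-2$, embeddings $S^q\times S^p\to\R^{p+2q+1}$ are classified up to isotopy by the Whitney invariant \cite[Theorem 2.8.b]{Sk}. This is the $p$-dimensional homology class of the self-intersection set of a generic homotopy to the standard embedding. It takes values in $\Z$ for even $q$ and in $\Z/2$ for odd $q$.

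Contracting $\{e_1\}\times\partial B$ through $\{e_1\}\times B$ creates self-intersections along $\{e_1\}\times M$ and along a set contained in a disk. So the natural parametrization of $K_j$ has invariant $\pm j$. A simultaneous reflection of $S^q$ and $S^p$ extends to a rotation of $\R^n$ which preserves $K_0$. Reparametrizing by this reflection changes the sign of the invariant. Hence every submanifold in question is isotopic to some $K_j$ with $j\geq0$, where $j\in\{0,1\}$ if $q$ is odd. The unit conormal bundles of these are pairwise not Legendrian isotopic, by Theorem \ref{thm-inf} for even $q$ and by Corollary \ref{cor-main} for odd $q$. The converse implication is immediate.
\end{proof}

\end{document}
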